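\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\R}{\mathcal R}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}
\title[Stahl's Theorem for Almost Every Function]{Extremal Domains and the Pad\'e Approximants\\ of Almost Every Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be holomorphic near infinity. By Stahl's theorem, its diagonal Pad\'e approximants converge in capacity in its extremal domain, provided that all singularities of $f$ lie over a compact set of capacity zero. Without this proviso the theorem is false. We prove that it is nevertheless true for almost every function on an arbitrary Riemann surface over the sphere, with no assumption on the singularities.

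If any nonzero multiple of a Gaussian analytic function on the surface is added to $f$, then almost surely the whole diagonal sequence converges in capacity in the extremal domain, at exactly Stahl's rate, and the poles follow the equilibrium distribution of the set of minimal capacity. Perturbations that tend to zero recover $f$ itself. For regular extremal domains that reach a natural boundary we also obtain convergence almost everywhere, and equality in P\'olya's inequality for Hankel determinants.

The proofs rest on a deterministic criterion: Stahl's conclusions hold whenever the condition numbers of the approximants grow subexponentially.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be holomorphic in a neighborhood of infinity, and consider the domains in which it has a single-valued meromorphic continuation. The \emph{extremal domain} is the largest of those whose complement has minimal logarithmic capacity. Stahl \cite{St12} developed this notion for arbitrary functions, and equivalently for arbitrary Riemann surfaces over $\Cb$. It is meant to play for diagonal Pad\'e approximants the part that the disc of convergence plays for Taylor polynomials.

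The convergence theory has remained much narrower than the definition. Convergence in capacity was proved by Nuttall \cite{Nu} and Pommerenke \cite{Pom} for single-valued functions, and by Stahl \cite{St97} for multivalued ones, always assuming that the singularities lie over a compact set of capacity zero. This assumption cannot simply be dropped. Rakhmanov \cite{Ra} showed that every domain containing $\infty$ whose complement has positive capacity carries a holomorphic function whose diagonal approximants do not converge to it in measure there; see also \cite{Lu}. It has therefore been unclear whether the extremal domain has any bearing on convergence once a natural boundary is present.

We show that it has, on every Riemann surface, and that counterexamples are exceptional. An arbitrarily small random perturbation restores all the conclusions of Stahl's theorem.

\subsection{An Example with a Natural Boundary}

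Let $\xi_k,\xi_k'$ be independent standard complex Gaussian variables, and put
\[
F(z)=\sum_{k\ge0}\sqrt{k+1}\,\xi_kz^{-k}+\Bigl(1-\frac4{z^2}\Bigr)^{-1/2}\sum_{k\ge0}\sqrt{k+1}\,\xi_k'z^{-k}.
\]
Both series have the unit circle as a natural boundary, and $F$ lives on a two-sheeted surface over $\{|z|>1\}$ branched at $\pm2$. The complement of a domain that lifts to this surface contains the closed unit disc and a continuum joining $\pm2$. The map $w=z+1/z$ shows that its capacity is at least $\cp[-\frac52,\frac52]=\frac54$, with equality for
\[
K_0=\{|z|\le1\}\cup[-2,2].
\]
By Theorems \ref{main} and \ref{point} below, almost surely
\[
\lim_{n\to\infty}\bigl|F(z)-[n/n]_F(z)\bigr|^{1/n}=\Bigl|\tfrac25\bigl(w+\sqrt{w^2-25/4}\,\bigr)\Bigr|^{-2}<1
\]
for almost every $z\notin K_0$. A proportion $\frac2\pi\arcsin\frac45\approx0.59$ of the poles tends to the circle, and the rest to the two segments. The Hankel determinants of $F$ satisfy $|H_n|^{1/n^2}\to\frac54$.

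\subsection{Plan of the Paper}

Section \ref{s2} contains the definitions and the main theorems. The deterministic criterion is stated in Section \ref{s3}, and the pointwise results in Section \ref{s4}. Proofs follow in Sections \ref{s5} and \ref{s6}. They use auxiliary lemmas that are collected in Section \ref{s7} and do not depend on the other results.

\subsection{Methods and Earlier Work}

Pad\'e approximants of noisy series have long been studied numerically; see \cite{CDM} and its references. For random power series in a disc, clustering theorems for Pad\'e zeros and poles were proved by Dostoglou and Valettas \cite{DV}. In a disc there is no branching, and so no extremal problem arises.

Komlov \cite{Ko} found an error in the existence proof for extremal domains in \cite{St12}. He proved existence for singular sets of capacity zero and asked about the general case. We use neither existence nor any structure theorem from \cite{St12}: the extremal domain is constructed from the approximants in the course of the proof.

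Maximum principles were used by Suetin \cite{Su} to prove Stahl's theorem for a class of algebraic functions with a given minimal set. Our treatment of several sheets through limits of subharmonic functions comes from the value distribution theory of Eremenko and Sodin \cite{ES}, and it depends on a theorem of Eremenko, Fuglede and Sodin \cite{EFS}. The comparison of Dirichlet integrals in Lemma \ref{extr} is modeled on \cite[Section 10.2]{St12}. That random algebraic problems are rarely ill conditioned is a familiar principle of numerical analysis \cite{Dm}.

The main new step is Proposition \ref{max}. It shows that the relevant maximum principle can fail only near a natural boundary, and that a failure there forces an exponentially large condition number.

\section{Definitions and Almost Sure Convergence}\label{s2}

\subsection{Surfaces and Extremal Domains}

A \emph{surface} is a connected Riemann surface $\R$ with a locally biholomorphic map $\pi:\R\to\Cb$ and a point $o$ over $\infty$. Ramification points are thus removed, which does not affect the extremal problem. We write $z=\pi(p)$ and $\R'=\R\setminus\pi^{-1}(\infty)$, and $dA$ for area measure in the coordinate $z$. A \emph{section} is a continuous right inverse of $\pi$ over a subset of $\Cb$. Polar means of capacity zero, and q.e.\ means outside a polar set.

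A meromorphic function on $\R$ \emph{separates the sheets} if it has different germs at different points of each fiber of $\pi$. A germ $f$ at $\infty$ defines the surface $\R_f$ of all its meromorphic continuations, and it separates the sheets of $\R_f$.

\begin{definition}
A domain $D\ni\infty$ is \emph{admissible} if there is a section over $D$ that takes $\infty$ to $o$. It is \emph{extremal} if it minimizes $\cp(\Cb\setminus D)$ among admissible domains and contains every other minimizer. The extremal domain of a germ $f$ is that of $\R_f$.
\end{definition}

These are the definitions of \cite[Sections 2 and 3]{St12}. Call $\R$ \emph{trivial} if it is a subdomain of $\Cb$ with polar complement. A trivial surface is its own extremal domain and is covered by \cite{Pom}. \emph{From now on $\R$ is nontrivial.}

\begin{proposition}\label{exist}
The surface $\R$ has a unique extremal domain $D_0$, and $K_0=\Cb\setminus D_0$ has positive capacity.
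\end{proposition}

We denote by $g$ the Green function of $D_0$ with pole at $\infty$, by $\omega$ the equilibrium measure of $K_0$, and by $\sigma_0$ the section over $D_0$ through $o$. Functions on $\R$ are regarded as functions on $D_0$ by means of $\sigma_0$.

\subsection{Gaussian Functions}

Let $A(\R)$ be the Bergman space of holomorphic functions $\delta$ on $\R$ with
\[
\|\delta\|^2=\int_{\R'}\frac{|\delta|^2\,dA}{(1+|z|^2)^2}<\infty .
\]

\begin{definition}
Let $\mathcal H\supset A(\R)$ be a Hilbert space of holomorphic functions on $\R$ with continuous point evaluations, and let $(e_k)$ be an orthonormal basis. A \emph{Gaussian function} on $\R$ is a series $\Phi=\sum\xi_ke_k$ with independent standard complex Gaussian coefficients.
\end{definition}

Almost surely the series converges locally uniformly \cite[Section 2.2]{HKPV}. The choice $\mathcal H=A(\R)$ gives a canonical Gaussian function on every surface. The function in the Introduction is also Gaussian in this sense, as one sees by splitting an element of $A(\R)$ into its even and odd parts.

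\subsection{The Convergence Theorems}

Let $f$ be meromorphic on $\R$ and holomorphic at $o$. A \emph{Pad\'e pair} of order $n$ consists of polynomials $P_n$ and $Q_n\not\equiv0$ of degree at most $n$ with
\[
Q_nf-P_n=O(z^{-n-1})\quad\text{at }o .
\]
The approximant $[n/n]_f=P_n/Q_n$ does not depend on the pair. Its \emph{pole distribution} is the measure with mass $1/n$ at each pole, counted with multiplicity. We say that $u_n\to u$ \emph{in capacity in $D_0$} if $\cp\{z\in L:|u_n-u|>\varepsilon\}\to0$ for every compact $L\subset D_0\setminus\{\infty\}$ and every $\varepsilon>0$.

\begin{theorem}\label{main}
Let $f$ be any meromorphic function on $\R$ that is holomorphic at $o$, let $\Phi$ be a Gaussian function on $\R$, and let $\lambda\in\C\setminus\{0\}$. Almost surely $F=f+\lambda\Phi$ has the following properties.
\begin{itemize}
\item[(i)] The pole distributions of $[n/n]_F$ converge weakly to $\omega$.
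\item[(ii)] $|F-[n/n]_F|^{1/n}\to e^{-2g}$ in capacity in $D_0$. In particular $[n/n]_F\to F$ in capacity in $D_0$.
\item[(iii)] The extremal domain of the germ of $F$ at $o$ contains $D_0$ and differs from it by a polar set.
\end{itemize}
\end{theorem}

A subset of a separable Fr\'echet space is \emph{Haar null} if it lies in a Borel set all of whose translates are null for one probability measure. This is the usual meaning of a null set in such a space \cite{Ch,HSY}.

\begin{corollary}\label{haar}
The holomorphic functions on $\R$ for which one of (i)--(iii) fails form a Haar null set for the topology of locally uniform convergence.
\end{corollary}

By Rakhmanov's theorem this set is nonempty for every nontrivial $\R\subset\Cb$. The next theorem applies to every germ, including those counterexamples.

\begin{theorem}\label{vanish}
Let $f$ be a germ holomorphic at $\infty$, let $\R=\R_f$, and let $\Phi$ be a Gaussian function on $\R$. Suppose that $\lambda_n\to0$ and $|\lambda_n|^{1/n}\to1$. Then almost surely
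\[
[n/n]_{f+\lambda_n\Phi}\to f\quad\text{in capacity in }D_0,
\]
and the pole distributions of these approximants converge weakly to $\omega$.
\end{theorem}

\section{A Deterministic Criterion}\label{s3}

The surface $\R$ is \emph{hyperbolic} if it has a Green function, and \emph{parabolic} otherwise. We denote by $\gamma$ its Green function with pole at $o$, and put $\gamma\equiv+\infty$ in the parabolic case.

For $f=\sum_{k\ge0}c_kz^{-k}$ at $o$, let $H_n(f)=\det(c_{i+j+1})_{i,j=0}^{n-1}$. The index $n$ is \emph{normal} if $H_n(f)\ne0$. For a normal index, the relative condition numbers of the error at $p\in\R'$ and of the approximant at $z\in\C$ are
\begin{align*}
\kappa_n(f;p)&=\sup_{\|\delta\|\le1}\Bigl|\partial_t|_{t=0}\log\bigl((f+t\delta)(p)-[n/n]_{f+t\delta}(\pi(p))\bigr)\Bigr|,\\
\kappa_n^*(f;z)&=\sup_{\|\delta\|\le1}\Bigl|\partial_t|_{t=0}\log\,[n/n]_{f+t\delta}(z)\Bigr|.
\end{align*}
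They are taken to be $+\infty$ where the logarithm is undefined.

\begin{definition}\label{dstable}
A sequence $(f_n)$ is \emph{stable} if $n$ is normal for $f_n$ for all large $n$, and
\[
\int_L\kappa_n(f_n;\cdot)\,dA+\int_{L^*}\kappa^*_n(f_n;\cdot)\,dA\le e^{o(n)}
\]
for all compact sets $L\subset\R'$ and $L^*\subset\C$.
\end{definition}

\begin{theorem}\label{crit}
Let $F$ be meromorphic on $\R$, holomorphic at $o$, and separate the sheets. Let the functions $f_n-F$ be holomorphic on $\R$ and tend to zero locally uniformly. If $\R$ is hyperbolic, assume that $(f_n)$ is stable. Then the conclusion of Proposition \ref{exist} holds, the pole distributions of $[n/n]_{f_n}$ converge weakly to $\omega$, and
\[
|f_n-[n/n]_{f_n}|^{1/n}\to e^{-2g}\quad\text{in capacity in }D_0 .
\]
\end{theorem}

On a parabolic surface no perturbation is therefore needed. On a hyperbolic surface we verify stability only almost surely. In particular, we do not reprove Stahl's theorem for each individual function of his class.

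\section{Pointwise Convergence and Hankel Determinants}\label{s4}

More is true when the extremal domain comes arbitrarily close to a natural boundary, as measured by $\gamma$.

\begin{theorem}\label{point}
In the setting of Theorem \ref{main}, suppose that $D_0$ is regular for the Dirichlet problem and that $\inf_{D_0}\gamma\circ\sigma_0=0$.
\begin{itemize}
\item[(i)] For each $\zeta\in D_0\setminus\{\infty\}$ that is not a pole of $f$, almost surely
\[
|F(\zeta)-[n/n]_F(\zeta)|^{1/n}\to e^{-2g(\zeta)} .
\]
Hence almost surely this holds for almost every $\zeta\in D_0$.
\item[(ii)] Almost surely $|H_{n+1}(F)/H_n(F)|^{1/2n}\to\cp K_0$, and therefore $|H_n(F)|^{1/n^2}\to\cp K_0$.
\end{itemize}
\end{theorem}

The hypotheses hold for every regular plane domain $\R$ and for the example in the Introduction. P\'olya \cite{Pol} proved that $\limsup|H_n(f)|^{1/n^2}\le\cp K$ if $f$ is holomorphic outside $K$. Under the hypotheses of the theorem, his bound is thus almost surely attained by the minimal set, and (ii) is an analogue of the Cauchy--Hadamard formula.

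\section{Proofs I: The Criterion}\label{s5}

Throughout this section the hypotheses of Theorem \ref{crit} are in force. The standard facts (S1)--(S4) are listed in Subsection \ref{facts}.

\subsection{Limits of Pad\'e Polynomials}

Let $(P_n,Q_n)$ be any Pad\'e pair of order $n$ for $f_n$. Normalize it so that $W_n=\max(|P_n|,|Q_n|)$ has maximum $1$ on $|z|\le1$. Let $\R^+$ be the disjoint union of $\R'$ and a copy of $\C$, the \emph{extra sheet}, which $\pi$ maps identically onto $\C$. Put
\[
R_n=Q_nf_n-P_n\ \text{ on }\R',\qquad R_n=Q_n\ \text{ on the extra sheet}.
\]

By (S1), every subsequence has a further subsequence along which
\begin{equation}\label{lim}
\tfrac1n\log W_n\to V\ \text{ on }\C,\qquad \tfrac1n\log|R_n|\to U\ \text{ on }\R^+\setminus\{\text{poles of }F\}.
\end{equation}
We work along such a subsequence. The function $V$ is subharmonic, $V\not\equiv-\infty$, and $V\le\log^+|z|$. On each of the two components of $\R^+$, the function $U$ is subharmonic or identically $-\infty$. Since $U\le V\circ\pi$, it extends across the poles of $F$. We write $v$ for $U$ on the extra sheet.

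Let $\tau_1,\tau_2$ be different sections into $\R^+$ over a disc. The functions $R_n\circ\tau_1$ and $R_n\circ\tau_2$ are linear forms in $(P_n,Q_n)$. Because $F$ separates the sheets, their coefficient matrix converges, outside a discrete set, to an invertible matrix. Hence $\max(U\circ\tau_1,U\circ\tau_2)=V$ almost everywhere, and by (S2) everywhere. Thus
\begin{equation}\label{one}
\text{over each $z\in\C$ there is at most one $p\in\R^+$ with }U(p)<V(z).
\end{equation}

Choose $\rho_0\ge1$ such that the section $\sigma_\infty$ through $o$ exists near $\{|z|\ge\rho_0\}\cup\{\infty\}$ and meets no pole of $F$. The maximum principle for $z^nR_n$ gives
\begin{equation}\label{inf}
U(\sigma_\infty(z))\le2\log\rho_0-\log|z|\qquad(|z|>\rho_0).
\end{equation}
It follows that $v\not\equiv-\infty$. Otherwise (\ref{one}) and (\ref{inf}) would give $V\to-\infty$ at infinity, and hence $V\equiv-\infty$.

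Define
\[
S=\tfrac12(U+V\circ\pi)\ \text{ on }\R^+,\qquad h(z)=\min\{S(p):p\in\R^+,\ \pi(p)=z\}.
\]
The minimum exists by (\ref{one}). By (\ref{inf}) we have $S\circ\sigma_\infty\le\log\rho_0$ for $|z|>\rho_0$. Our aim is to show that $h$ is constant q.e.

\subsection{The First Variation}

For $\delta$ holomorphic near $o$, let $[Q_n^2\delta]_+$ be the polynomial part of the expansion of $Q_n^2\delta$ at $o$. If $\delta$ is a function on $\R$, extend it by zero to the extra sheet and put
\[
\Lambda_n[\delta](p)=Q_n(z)^2\delta(p)-[Q_n^2\delta]_+(z),\qquad p\in\R^+ .
\]
Write $\kappa_n$ for $\kappa_n(f_n;\cdot)$ on $\R'$ and for $\kappa_n^*(f_n;\cdot)$ on the extra sheet.

\begin{lemma}\label{var}
If $n$ is normal for $f_n$, the derivative of $[n/n]_{f_n+t\delta}$ at $t=0$ is $[Q_n^2\delta]_+/Q_n^2$. The logarithmic derivative of the error is $\Lambda_n[\delta]/(Q_nR_n)$, and
\[
|\Lambda_n[\delta]|\le\kappa_nW_n|R_n|\,\|\delta\|\quad\text{a.e.\ on }\R^+,\qquad\delta\in A(\R).
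\]
\end{lemma}

\begin{proof}
For small $t$ the denominator has degree exactly $n$, the pair can be chosen holomorphic in $t$, and the error is $O(z^{-2n-1})$. The derivative of the approximant has the form $Y/Q_n^2$ with a polynomial $Y$, and $\delta-Y/Q_n^2=O(z^{-2n-1})$. Hence $Y=[Q_n^2\delta]_+$. The logarithmic derivatives of the error and of the approximant are therefore $(Q_n^2\delta-Y)/(Q_nR_n)$ and $Y/(P_nQ_n)$. Both give the stated inequality.
\end{proof}

\subsection{A Maximum Principle}

\begin{proposition}\label{max}
If $p\in\R^+$ is not a pole of $F$, then $h\le S(p)$ q.e.\ in $\C$.
\end{proposition}

\begin{proof}
We first modify $h$ so that only a compact part of $\R$ contributes to it. An interior maximum of the modified function then produces a point where $\gamma$ is small, and a perturbation that imitates a pole at that point contradicts stability.

\smallskip
\emph{Step 1: The modified function.}
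Let $\zeta=\pi(p)$, let $\sigma_p$ be the local section through $p$, and fix a real $b>S(p)$. Take $r>0$ so small that $\sigma_p$ exists near $\{|z-\zeta|\le2r\}$, meets no pole of $F$, and satisfies $S\circ\sigma_p<b$ there. Put $x(z)=r/(z-\zeta)$ and fix $0<\varepsilon<1/4$. Make the following choices in order.

\begin{itemize}
\item Take $\rho>\max(\rho_0,|\zeta|+2r,1/\varepsilon)$ so large that $\log\rho_0+\varepsilon\log|x|\le b$ on $|z|=\rho$. Put $\Omega=\{|z-\zeta|\ge r,\ |z|\le\rho\}$.
\item Take $T>0$ with $V-T\le b$ on $\Omega$.
\item Let $L$ be the part in $\R$ of $\sigma_p(\{|z-\zeta|=r\})\cup\sigma_\infty(\{|z|=\rho\})$. Take $\eta>0$ with $\gamma>2\eta$ on $L$. If $\R$ is hyperbolic, require also $3\eta<\eta_0$ and $3C\eta\le\varepsilon$. Here $C,\eta_0$ are the constants of Lemma \ref{dbar}(iii) for $p$, or for any point of $\R'$ if $p$ is on the extra sheet.
\item Take the function $\ell$ and the measure $\nu$ of Lemma \ref{cut} for $T,\eta,\varepsilon,L$. Put $\ell=T$ on the extra sheet.
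\end{itemize}

Let $\mu_1$ be twice the image of $\nu|_{\pi^{-1}(\Omega)}$ under $x\circ\pi$. Let $\mu_2$ consist of a mass $\varepsilon$ at $0$ and a mass $\varepsilon$ spread uniformly over the unit disc. Then $\mu=\mu_1+\mu_2$ lives on the closed unit disc and has mass at most $4\varepsilon$. Put
\[
\psi_j(z)=\int\log\frac{|x(z)-y|}2\,d\mu_j(y),\qquad\psi=\psi_1+\psi_2 .
\]
These functions are subharmonic on $\C\setminus\{\zeta\}$, and $\psi\le\varepsilon\log|x|\le0$ on $\Omega$. Define
\[
U_\ell=\max(U,\,V\circ\pi-2\ell),\qquad h_\ell(z)=\tfrac12\Bigl(V(z)+\min_{\pi(q)=z}U_\ell(q)\Bigr).
\]
Then $h\le h_\ell$, and $U_\ell=V\circ\pi$ where $\ell=0$. Over a small disc, the support of $\ell$ is covered by finitely many sections. Hence $h_\ell$ is upper semicontinuous. We claim that
\begin{equation}\label{claim}
m:=\max_\Omega\,(h_\ell+\psi)\le b+\varepsilon .
\end{equation}

On the two circles that bound $\Omega$, with $\sigma=\sigma_p$ or $\sigma_\infty$ respectively, our choices give
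\begin{equation}\label{bdry}
\tfrac12(V+U_\ell\circ\sigma)+\psi=\max(S\circ\sigma,\,V-\ell\circ\sigma)+\psi\le b .
\end{equation}
Suppose that $m>b+\varepsilon$. Then $m$ is attained at an interior point $z_0$ of $\Omega$.

\smallskip
\emph{Step 2: Points where $\gamma$ is small.}
Take a small disc $B\subset\Omega$ centered at $z_0$ and distinct sections $\tau_1,\dots,\tau_J$ over $B$ that cover the support of $\ell$ over $B$. Call $\tau_j$ \emph{inner} if it is the extra sheet or $\gamma(\tau_j(z_0))>2\eta$, and \emph{outer} otherwise. After shrinking $B$, we have $\gamma>2\eta$ on the inner sections in $\R$ and $\gamma<3\eta$ on the outer sections.

For an inner section, $\psi_1-2\ell\circ\tau_j$ is subharmonic, because $\Delta\ell\le2\pi\nu$ on $\{\gamma>2\eta\}$. Hence
\[
u_j=U_\ell\circ\tau_j+\psi_1=\max\bigl(U\circ\tau_j+\psi_1,\ V+(\psi_1-2\ell\circ\tau_j)\bigr)
\]
is subharmonic. By (\ref{one}), the maximum of any two of these functions is $V+\psi_1$. Put
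\[
h'=\tfrac12\Bigl(V+\min_{j\text{ inner}}U_\ell\circ\tau_j\Bigr),\qquad\text{so that }h_\ell\le h'\le V .
\]
By Lemma \ref{efs}, $h'+\psi_1$ is subharmonic on $B$. Since $\psi_2$ has a strictly positive Laplacian, the mean of $h'+\psi$ over a small disc about $z_0$ exceeds $(h'+\psi)(z_0)\ge m$. Thus
\[
Z=\{z\in B:h'+\psi>m\}
\]
has positive area.

For $z\in Z$ we have $h'(z)>h_\ell(z)$, so the minimum defining $h_\ell(z)$ is attained on an outer section. Consequently there is a point $a\in\R'$ over $z$ with
\begin{equation}\label{a}
\gamma(a)<3\eta,\qquad U(a)<V(z),\qquad V(z)+\psi(z)>m .
\end{equation}
If $\R$ is parabolic, this is already a contradiction. Assume in Steps 3 and 4 that $\R$ is hyperbolic.

\smallskip
\emph{Step 3: A lower bound for a sum of residues.}
For each $n$ choose at most $2n$ points $y_{n,j}$ of the closed unit disc, one of them $0$, such that $1/(2n)$ times their counting measure tends weakly to $\mu$. Put
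\[
s_n(z)=\prod_j\frac{x(z)-y_{n,j}}2 .
\]
This rational function vanishes at $\infty$, and its only pole is at $\zeta$, of order at most $2n$. We have $|s_n|\le1$ for $|z-\zeta|\ge r$, and $\frac1{2n}\log|s_n|\to\psi$ in $L^1_{\rm loc}(\C\setminus\{\zeta\})$.

Along a further subsequence, $\frac1{2n}\log|s_nQ_n^2|\to v+\psi$ almost everywhere. Fix a point $z_a\in Z$ where this holds, and let $a$ be the point over it given by (\ref{a}). By (\ref{one}), $v(z_a)=V(z_a)$. We can therefore choose $m'>m$ with
\begin{equation}\label{large}
\lim\tfrac1{2n}\log|s_nQ_n^2|(z_a)=(V+\psi)(z_a)>m' .
\end{equation}

The set $E=\{z\in\Omega:V+\psi\ge m'\}$ is compact. For $z\in E$, the inequality $h+\psi\le m$ gives a point $q$ over $z$ with $U(q)+\psi(z)\le2m-m'<m'$. By (\ref{one}) it is the only point over $z$ in the open set $\{U+\psi\circ\pi<m'\}$. Call it $\sigma(z)$. Openness and uniqueness show that $\sigma$ is continuous on $E$. Also $\sigma(z_a)=a$ by (\ref{one}), and by (\ref{bdry}) $\sigma$ agrees with $\sigma_p$ or $\sigma_\infty$ on $E\cap\partial\Omega$.

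Thus $\sigma,\sigma_p,\sigma_\infty$ combine to a section, with values in $\R^+\cup\{o\}$, over the compact set
\[
E^*=E\cup\{|z-\zeta|\le r\}\cup\{|z|\ge\rho\}\cup\{\infty\}.
\]
A local homeomorphism that is injective on a compact set is injective near it. Hence this section extends to an open neighborhood of $E^*$. We still call it $\sigma$. Let $\chi$ be smooth, compactly supported in that neighborhood, and equal to $1$ near $E^*$.

Let $k$ and $\delta_N$ be the functions of Lemma \ref{dbar}(iii) for the point $a$, with $3\eta$ in place of $\eta$. Extend them by zero to the extra sheet. For $\delta$ holomorphic near $p$ and $o$, let $I_n(\delta)$ be the sum of the residues of $s_nQ_n^2\delta\,dz$ at $p$ and $o$. The form $s_nQ_n^2(k\circ\sigma)\,dz$ has no poles other than $\zeta,\infty,z_a$. Stokes' theorem, applied after multiplication by $\chi$, gives
\[
\bigl|I_n(k)+(s_nQ_n^2)(z_a)\bigr|\le\mathrm{const}\cdot\max_{\operatorname{supp}d\chi}|s_nQ_n^2| .
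\]
The support of $d\chi$ is a compact subset of $\Omega\setminus E$, and there $v+\psi\le V+\psi<m'$. By (S1) and (\ref{large}), $|I_n(k)|\ge e^{2nm'}$ for large $n$.

For $N=2n+2$, the difference $\delta_N-k$ does not contribute to the residues at $p$ and $o$. Hence
\begin{equation}\label{lower}
|I_n(\delta_N)|\ge e^{2nm'},\qquad\|\delta_N\|\le\mathrm{const}\cdot e^{6C\eta n}\le\mathrm{const}\cdot e^{2n\varepsilon}.
\end{equation}

\smallskip
\emph{Step 4: The upper bound.}
Let $\delta\in A(\R)$. The function $s_n(Q_n^2\delta-[Q_n^2\delta]_+)$ is $O(z^{-2})$ at $o$, and the residues of $s_n[Q_n^2\delta]_+\,dz$ at $\zeta$ and $\infty$ have sum zero. Therefore
\[
I_n(\delta)=\frac1{2\pi i}\int_{|z-\zeta|=t}s_n\,(\Lambda_n[\delta]\circ\sigma_p)\,dz,\qquad r\le t\le2r .
\]
By (S1), $W_n|R_n\circ\sigma_p|\le e^{2nb}$ on $|z-\zeta|\le2r$ for large $n$. Averaging over $t$, and using Lemma \ref{var} and stability, we get
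\[
|I_n(\delta)|\le e^{2nb+o(n)}\|\delta\|
\]
uniformly in $\delta$. With (\ref{lower}) this gives $m'\le b+\varepsilon$, a contradiction. This proves (\ref{claim}).

\smallskip
\emph{Step 5: Removal of the parameters.}
Let $t>\varepsilon$. By (\ref{claim}), the set $\{z\in\Omega:h>b+2t\}$ lies in $\{\psi<-t\}$. By (S3), its image under $x$ has outer capacity at most $2e^{-t/(4\varepsilon)}$. Let $\varepsilon\to0$, so that $\rho\to\infty$, and then let $t\to0$. It follows that $h\le b$ q.e.\ on $|z-\zeta|\ge r$. Finally let $r\to0$ and $b\downarrow S(p)$ through sequences.
\end{proof}

\subsection{Identification of the Limits}

Green functions of plane domains are extended to $\C$ as subharmonic functions that vanish q.e.\ on the complement.

\begin{lemma}\label{ident}
There are $M\in\mathbb R$ and an admissible domain $D$, with section $\sigma$ and nonpolar complement, such that its Green function $g_D$ with pole at $\infty$ satisfies
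\[
V=v=M+g_D,\qquad |U-M|=g_D\circ\pi\ \text{ a.e.},\qquad\{U<M\}=\sigma(D\setminus\{\infty\}).
\]
\end{lemma}

\begin{proof}
Let $M=\inf\{t:h\le t\text{ q.e.}\}$. By Proposition \ref{max}, $S\ge M$ off the poles of $F$, and by upper semicontinuity also at the poles. Thus $M<\infty$ and $h=M$ q.e.

Suppose $M=-\infty$. Since $v$ and $V$ are finite q.e., there is then, over quasi every $z$, a point of $\R'$ where $U=-\infty$. Hence $\C\setminus\pi(\R')$ is polar and $U\equiv-\infty$ on $\R'$. By (\ref{one}), $\pi$ is injective on $\R$, so $\R$ is trivial. This case was excluded, and so $M$ is finite.

We have $V\circ\pi\ge S\ge M$. On the open set $O=\{U<M\}\subset\R^+$ it follows that $U<V\circ\pi$. By (\ref{one}), $\pi$ is injective on $O$ and $S=h\circ\pi$ there. So $S\equiv M$ on $O$ by (S2). The subharmonic functions $U$ and $V\circ\pi$ thus have constant sum on $O$. Both are therefore harmonic on $O$, and $V>M$ on $\pi(O)$. If $V(z)>M$ and $h(z)=M$, then $z\in\pi(O)$. Hence
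\begin{equation}\label{off}
V=M\quad\text{q.e.\ on }K:=\C\setminus\pi(O).
\end{equation}

By (\ref{off}) and the maximum principle in (S2), $\pi(O)$ has no bounded component. By (\ref{inf}), $O$ contains $\sigma_\infty(z)$ for all large $z$. Hence $O$ is connected and lies in $\R'$, and $D=\pi(O)\cup\{\infty\}$ is admissible.

From $V=2M-U\circ\sigma_\infty$ near infinity, (\ref{inf}), and $V\le\log^+|z|$, we get $V=\log|z|+O(1)$ at infinity. If $K$ were polar, $V$ would extend to a nonconstant harmonic function on $\C$ bounded from below. So $K$ is not polar, and (\ref{off}) identifies $V-M$ with $g_D$.

On $O$ we have $U-M=-g_D\circ\pi$. Off $O$ we have $U=V\circ\pi$ over $D$, by (\ref{one}), and $M\le U\le V\circ\pi=M$ q.e.\ over $K$. This proves the assertion about $U$. On the extra sheet it gives $v=V$.
\end{proof}

\begin{lemma}\label{extr}
Let $D$ be an admissible domain of any surface $\R$, with section $\sigma$ and nonpolar complement. Suppose that $u$ is subharmonic on $\R'$, that $|u|=g_D\circ\pi$ a.e., and that $\{u<0\}=\sigma(D\setminus\{\infty\})$. Then $D$ is extremal.
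\end{lemma}

\begin{proof}
Let $D_1$ be admissible with section $\sigma_1$, and put $w=u\circ\sigma_1$. The functions $w$ and $g_D$ are subharmonic and locally bounded, so they belong to $W^{1,2}_{\rm loc}$. Since $|w|=g_D$, we have $|\nabla w|=|\nabla g_D|$ a.e. Near infinity, $w=-g_D$.

Let $D_2\ni\infty$ be a smoothly bounded domain with closure in $D_1$. Denote by $c,c_1,c_2$ the capacities of the complements of $D,D_1,D_2$, and put $B_t=\{|z|<t\}$. Green's formula, with $\Delta g_D\ge0$ and $\Delta w\ge0$, gives as $t\to\infty$
\begin{align*}
\int_{D_2\cap B_t}|\nabla w|^2\le\int_{B_t}|\nabla g_D|^2&\le2\pi\log(t/c)+o(1),\\
\int_{D_2\cap B_t}|\nabla g_{D_2}|^2&=2\pi\log(t/c_2)+o(1),\\
\int_{D_2\cap B_t}\nabla w\cdot\nabla g_{D_2}\le\int_{\partial B_t}g_{D_2}\frac{\partial w}{\partial|z|}\,|dz|&=-2\pi\log(t/c_2)+o(1).
\end{align*}
Consequently
\[
\int_{D_2}|\nabla(w+g_{D_2})|^2\,dA\le2\pi\log(c_2/c).
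\]
Let $D_2$ exhaust $D_1$. Then $c_2\downarrow c_1$, so $c_1\ge c$. If $c_1=c$, the limit shows that $w+g_{D_1}$ is constant, and its value at $\infty$ is $\log(c/c_1)=0$. Then $w<0$ on $D_1\setminus\{\infty\}$, and so $D_1\subset D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemma \ref{extr} with $u=U-M$, the domain $D$ of Lemma \ref{ident} is extremal. An extremal domain is unique by definition. Thus $D=D_0$ for every subsequence in (\ref{lim}), and along it
\begin{equation}\label{QR}
\tfrac1n\log|Q_n|\to M+g\ \text{ on }\C,\qquad\tfrac1n\log|R_n\circ\sigma_0|\to M-g
\end{equation}
in $L^1_{\rm loc}$, the second limit on $D_0\setminus\{\infty\}$ away from the poles of $F$. By (S4), both limits hold in capacity in $D_0$; the finitely many poles in a compact set can be enclosed in arbitrarily small discs. Their difference gives the rate of convergence.

Taking Laplacians in the first limit shows that the normalized zero counting measures of $Q_n$ tend to $\omega$. It remains to see that $P_n$ and $Q_n$ have $o(n)$ common zeros. Moving all common zeros to one finite point of $D_0$ produces another Pad\'e pair. The limit just proved applies to that pair too, and $\omega$ has no mass in $D_0$.

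Every subsequence thus has a further subsequence with the asserted limits. Hence they hold for the whole sequence.
\end{proof}

\section{Proofs II: Random Perturbations}\label{s6}

\subsection{Expected Condition Numbers}

The error of a normal approximant of $f$ is
\[
\frac{H_{n+1}(f)}{H_n(f)}\,z^{-2n-1}+O(z^{-2n-2})\quad\text{at }o.
\]
Let $\kappa_n(f;o)$ be the relative condition number of this leading coefficient, defined as in Section \ref{s3}.

\begin{lemma}\label{prob}
Let $\R$ be hyperbolic and $F=f+\lambda\Phi$ with $\lambda\ne0$. Almost surely all indices are normal for $F$. If $p\in\R'\cup\{o\}$ is not a pole of $f$ and $z\in\C$, then
\[
\mathbb E\,\kappa_n(F;p)+\mathbb E\,\kappa_n^*(F;z)\le C_{\mathcal H}\,n^2/|\lambda|\qquad(n\ge1).
\]
\end{lemma}

\begin{proof}
The three quantities in question are the error at $p$, its leading coefficient at $o$, and the approximant at $z$. By Cramer's rule, each is a quotient $X_1/X_2$ of polynomials of degree at most $n+1$ in at most $2n+2$ linear functionals of $F$. The functionals are coefficients at $o$ and possibly the value at $p$.

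Neither polynomial is identically zero. For the denominators, test with the coefficients of $(z-t)^{-n}$ for generic $t$. For the numerators, vary $F(p)$, $c_{2n+1}$ or $c_0$ respectively. By Lemma \ref{dbar}(ii), the functionals take arbitrary values on $\mathcal H$. They therefore have a joint density, and in particular $H_n(F)\ne0$ almost surely.

Choose an orthonormal basis of the subspace of $\mathcal H$ that represents these functionals. Its dimension is $d\le2n+2$. The corresponding coordinates $\theta_1,\dots,\theta_d$ of $\Phi$ are independent standard complex Gaussian variables, and $X_1,X_2$ become nonzero polynomials in them. The inclusion $A(\R)\subset\mathcal H$ is bounded, by the closed graph theorem. Hence the condition number is at most
\[
\frac{\mathrm{const}}{|\lambda|}\sum_{j=1}^d\Bigl(\Bigl|\frac{\partial_jX_1}{X_1}\Bigr|+\Bigl|\frac{\partial_jX_2}{X_2}\Bigr|\Bigr).
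\]
With the other coordinates fixed, $\partial_jX_i/X_i$ is a sum of at most $n+1$ terms $1/(\theta_j-t)$. For every $t\in\C$ we have $\mathbb E|\theta_j-t|^{-1}\le\mathbb E|\theta_j|^{-1}=\sqrt\pi$. The lemma follows.
\end{proof}

\subsection{Proofs of the Results of Section \ref{s2}}

Let $\R$ be hyperbolic, let $|\lambda_n|^{1/n}\to1$, and put $f_n=f+\lambda_n\Phi$. By Lemma \ref{prob}, Fubini's theorem and Markov's inequality, the sum of the integrals in Definition \ref{dstable} exceeds $n^4/|\lambda_n|$ with probability $O(n^{-2})$. The Borel--Cantelli lemma, applied to countably many compact sets, shows that $(f_n)$ is almost surely stable. For both types of surfaces, Theorem \ref{vanish} now follows from Theorem \ref{crit} with $F=f$.

Next let $F=f+\lambda\Phi$ with $\lambda\ne0$. Take two different sections over a disc with rational center and radius, and a point of the disc where neither meets a pole of $f$. By Lemma \ref{dbar}(i), the difference of the two values of $F$ there is a nondegenerate Gaussian variable. There are countably many such pairs of sections, so $F$ almost surely separates the sheets. Theorem \ref{crit} with $f_n=F$ gives Proposition \ref{exist} and parts (i) and (ii) of Theorem \ref{main}.

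Part (iii) holds for every $F$ to which Theorem \ref{crit} applies with $f_n=F$. Indeed, $\R$ embeds in $\R_F$ because $F$ separates the sheets. Along a further subsequence, the limit $U$ in (\ref{lim}) is defined on $\R_F'$, and (\ref{one}) remains true. Let $G$ be the component of $\{U<M\}$ in $\R_F'$ that contains $\sigma_0(D_0\setminus\{\infty\})$. Since $V\ge M$, the projection $\pi$ is injective on $G$.

On $\pi(G)$, the function $U-M$ is negative and upper semicontinuous, and on $D_0$ it equals $-g$. So $\pi(G)$ contains no regular boundary point of $D_0$, and $\pi(G)\cap\partial D_0$ is polar. Closed polar sets do not separate domains, and hence $\pi(G)\setminus D_0$ is polar.

Put $u=U-M$ on $G$ and $u=\max(U-M,0)$ on $\R_F'\setminus G$. Since $U\ge M$ on $\partial G$, the function $u$ is upper semicontinuous. It satisfies the submean inequality on $\overline G$, because $u\ge U-M$ everywhere with equality on $\overline G$. It is therefore subharmonic. By (\ref{one}) and (\ref{off}), $|u|=g\circ\pi$ a.e. Lemma \ref{extr} shows that $\pi(G)\cup\{\infty\}$ is extremal for $\R_F$. This proves (iii).

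Finally, consider the holomorphic functions that separate the sheets and, if $\R$ is hyperbolic, form a stable constant sequence. They are a Borel set, they satisfy (i)--(iii), and for each holomorphic $f$ the function $f+\Phi$ is almost surely among them. This proves Corollary \ref{haar}. \qed

\subsection{Proof of Theorem \ref{point}}

The hypothesis implies that $\R$ is hyperbolic. Let $\zeta\in D_0$ not be a pole of $f$, where now $\zeta=\infty$ is allowed, and put $p=\sigma_0(\zeta)$. For finite $\zeta$ let
\[
J_n(\delta)=\Lambda_n[\delta](p),\qquad Y_n=(Q_nR_n)(p).
\]
For $\zeta=\infty$ let $J_n(\delta)$ and $Y_n$ be the coefficients of $z^{-1}$ at $o$ in $Q_n^2\delta$ and in $Q_nR_n$. By Lemmas \ref{var} and \ref{prob} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{pt}
|J_n(\delta)|\le n^4|Y_n|\,\|\delta\|\quad\text{for all }\delta\in A(\R)\text{ and all large }n .
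\end{equation}

Take a subsequence along which (\ref{QR}) holds, and let $\eta>0$ be small. Along a further subsequence there is a point $z_a\in D_0\setminus\{\zeta,\infty\}$ such that $a=\sigma_0(z_a)$ satisfies $\gamma(a)<\eta$ and $|Q_n(z_a)|^{1/n}\to e^{M+g(z_a)}$. Let $k,\delta_N$ be given by Lemma \ref{dbar}(iii); if $p=o$, apply it with any fixed point of $\R'$.

Choose $0<t<\min(g(z_a),g(\zeta))$. By regularity, $\{g\ge t\}$ is a compact subset of $D_0$. Take a smooth cutoff, supported in $D_0$, that equals $1$ near this set. Apply Stokes' theorem as in Step 3 of the proof of Proposition \ref{max} to the form
\[
Q_n^2\,(k\circ\sigma_0)\,\frac{dz}{z-\zeta},
\]
omitting the denominator if $\zeta=\infty$. Its residues on $\{\zeta,\infty\}$ add up to $\pm J_n(k)$. Its residue at $z_a$ has modulus $e^{2n(M+g(z_a))+o(n)}$, and the error from the cutoff is $O(e^{2n(M+t)})$. Hence
\[
|J_n(\delta_{2n+2})|=|J_n(k)|\ge e^{2nM}
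\]
for large $n$. By (\ref{pt}), $|Y_n|\ge e^{2n(M-C\eta)-o(n)}$. This holds along some subsequence of every subsequence, and $\eta$ is arbitrary. So $\liminf|Y_n|^{1/n}\ge e^{2M}$ along the subsequence in (\ref{QR}).

For finite $\zeta$, (S1) gives
\[
\limsup|Q_n(\zeta)|^{1/n}\le e^{M+g(\zeta)},\qquad\limsup|R_n(p)|^{1/n}\le e^{M-g(\zeta)}.
\]
The product of $Q_n(\zeta)$ and $R_n(p)$ is $Y_n$, so both bounds are attained as limits. Their quotient gives the first assertion of (i), and Fubini's theorem gives the second.

For $\zeta=\infty$ apply the same argument to the values of $z^{-n}Q_n$ and $z^{n+1}R_n$ at $o$. The two bounds are $e^M/\cp K_0$ and $e^M\cp K_0$, and the quotient of the second value by the first is $H_{n+1}/H_n$. This proves (ii). \qed

\section{Lemmas from Potential Theory and Function Theory}\label{s7}

\subsection{Subharmonic Functions}\label{facts}

We use the following standard facts; see \cite[Chapter 3]{Ho94} and \cite{Ran}.

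\begin{itemize}
\item[(S1)] On a connected Riemann surface, a sequence of subharmonic functions that is locally uniformly bounded above has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$, or locally uniformly to $u\equiv-\infty$. Along it, $\limsup\max_Lu_n\le\max_Lu$ for every compact $L$.
\item[(S2)] An inequality between subharmonic functions that holds a.e.\ holds everywhere. If $u$ is subharmonic near the closure of a bounded plane domain and $u\le M$ q.e.\ on its boundary, then $u\le M$ in the domain.
\item[(S3)] If $\mu$ is a compactly supported positive measure of mass $\alpha$, the open set $\{x:\int\log|x-y|\,d\mu(y)<-t\}$ has capacity at most $e^{-t/\alpha}$.
\item[(S4)] If subharmonic functions on a plane domain converge in $L^1_{\rm loc}$ to a harmonic function, they converge in capacity on compact subsets.
\end{itemize}

The last fact follows from (S3) and the Riesz decomposition, since the Riesz masses tend locally to zero.

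Eremenko, Fuglede and Sodin \cite{EFS} proved the following local theorem. If $u_1,\dots,u_J$, $J\ge2$, are differences of subharmonic functions in the plane, then
\begin{equation}\label{EFS}
\Delta\min_ju_j=\inf_{i<j}\Delta\min(u_i,u_j),
\end{equation}
where the infimum is taken in the lattice of signed Radon measures. No continuity is assumed.

\begin{lemma}\label{efs}
Let $u,u_1,\dots,u_J\not\equiv-\infty$ be subharmonic in a disc, with $\max(u_i,u_j)=u$ for $i\ne j$. Then $u+\min_ju_j$ is subharmonic.
\end{lemma}

\begin{proof}
The case $J=1$ is clear. For $i\ne j$ we have $u+\min(u_i,u_j)=u_i+u_j$, so $\Delta\min(u_i,u_j)\ge-\Delta u$. By (\ref{EFS}), $u+\min_ju_j$ agrees a.e.\ with a subharmonic function. Both functions are finely continuous, and nonempty finely open sets have positive area. Hence they agree everywhere.
\end{proof}

\subsection{Cutoff Functions}

Let $\R_j\ni o$ be an exhaustion of $\R$ by smoothly bounded, relatively compact domains. Let $\gamma_j$ be the Green function of $\R_j$ with pole at $o$, extended by zero. Then $\gamma_j\uparrow\gamma$.

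\begin{lemma}\label{cut}
Let $T,\eta,\varepsilon>0$, and let $L\subset\{\gamma>2\eta\}$ be compact. There are a continuous function $\ell\ge0$ with compact support in $\R$, and a positive measure $\nu$ of mass at most $\varepsilon$, such that
\[
\ell\ge T\ \text{ on }L,\qquad\Delta\ell\le2\pi\nu\ \text{ on }\{\gamma>2\eta\}.
\]
\end{lemma}

\begin{proof}
If $\R$ is parabolic, take $\ell=\min(T,\varepsilon\gamma_j)$ with $j$ large, and let $\nu$ be $\varepsilon$ times the harmonic measure of $\R_j$ at $o$.

If $\R$ is hyperbolic, the functions $d_j=\min(\gamma-\gamma_j,\eta)$ are continuous, nonnegative and superharmonic on all of $\R$, and they tend to zero locally uniformly. Let $\nu_j=-\Delta d_j/2\pi$. The Riesz decomposition gives
\[
2\eta\,\nu_j(\{\gamma>2\eta\})\le\int\gamma\,d\nu_j\le d_j(o)\to0 .
\]
Let $\vartheta\ge0$ be continuous, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty]$. Put
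\[
\ell=2T\,\vartheta(\gamma)\,(1-d_j/\eta),\qquad\nu=(2T/\eta)\,\nu_j|_{\{\gamma>2\eta\}} .
\]
Outside $\R_j$ we have $d_j=\min(\gamma,\eta)$, so $\ell=0$ there. The other requirements hold for large $j$.
\end{proof}

\subsection{Functions in the Bergman Space}

We use H\"ormander's estimate \cite{Ho65,De} in the following form. Let $X$ be an open Riemann surface with a locally biholomorphic map $z:X\to\C$. Let $\phi$ be smooth with $\phi_{z\bar z}>0$, and let $\beta\in C_c^\infty(X)$. Then the equation $u_{\bar z}=\beta$ has a solution with
\[
\int_X|u|^2e^{-\phi}\,dA\le\int_X\frac{|\beta|^2}{\phi_{z\bar z}}\,e^{-\phi}\,dA .
\]

\begin{lemma}\label{dbar}
(i) For each $a\in\R'$, some element of $A(\R)$ equals $1$ at $a$ and vanishes at all other points over $\pi(a)$.

In (ii) and (iii), let $\R$ be hyperbolic and $p\in\R'$.

(ii) Any finitely many Taylor coefficients at $o$ and at $p$ can be prescribed for an element of $A(\R)$.

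(iii) There are $C,\eta_0>0$ with the following property. Let $a\in\R'$ and $\gamma(a)<\eta<\eta_0$. Then there is a meromorphic function $k$ on $\R$ whose only pole is at $a$, with principal part $1/(z-\pi(a))$. For every $N$ there is $\delta_N\in A(\R)$ such that $\delta_N-k$ vanishes to order at least $N$ at $o$ and at $p$, and
\[
\|\delta_N\|\le\mathrm{const}\cdot e^{C\eta N},
\]
with a constant independent of $N$.
\end{lemma}

\begin{proof}
In the hyperbolic case let $\Gamma=\gamma+\gamma^{(p)}$, where $\gamma^{(p)}$ is the Green function with pole at $p$. Apply the estimate on $X=\R'\setminus\{p\}$ with $\phi=\log(1+|z|^2)-2N\Gamma$. It gives a solution $u_N$ with
\begin{equation}\label{hor}
\int\frac{|u_N|^2e^{2N\Gamma}}{1+|z|^2}\,dA\le\int|\beta|^2(1+|z|^2)\,e^{2N\Gamma}\,dA .
\end{equation}
For $N=0$ this holds with $X=\R'$ on every surface. The left side dominates $\|u_N\|^2$. Its finiteness implies that $u_N$ extends holomorphically to $p$ and to the points over $\infty$, and that it vanishes to order at least $N$ at $o$ and $p$.

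For (i), let $\chi$ be a cutoff supported in a small disc about $a$ and equal to $1$ near $a$. Put $z_a=\pi(a)$, $\beta=\chi_{\bar z}/(z-z_a)$, and
\[
k=\frac{\chi}{z-z_a}-u_0 .
\]
Then $k$ is meromorphic, and its only pole is at $a$. By (\ref{hor}), the function $(z-z_a)k$ belongs to $A(\R)$, and it has the values required in (i).

For (ii), take a smooth compactly supported function $w$ on $\R$ that is holomorphic near $o$ and $p$ and has the prescribed coefficients. Choose its support in small discs about these points. With $\beta=w_{\bar z}$ and $N$ large, $w-u_N$ is the required function.

For (iii), fix a closed disc about $p$ and let $\eta_0$ be the minimum of $\gamma$ on it. The maximum principle on the domains $\R_j$ gives a constant $C$ with $\Gamma\le C\gamma$ outside this disc. Choose $\chi$, $\beta$ and $k$ as in (i), with $\gamma<\eta$ on the support of $\chi$. Then $\delta_N=u_N-u_0$ is holomorphic on $\R$, and $\delta_N-k=u_N$ near $o$ and $p$. Since $\Gamma\le C\eta$ on the support of $\beta$, the bound for $\|\delta_N\|$ follows from (\ref{hor}).
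\end{proof}

\end{document}
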